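# On the moduli of curves with separated variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which $g$ every complex curve of genus $g$ is birational to a component of a curve $f(x)=h(y)$, with $f,h$ rational functions. This holds if and only if $g\le 6$. For $g\ge 7$ the curves of this kind depend on exactly $2g+3$ moduli.

---

Say that a smooth complex projective curve $C$ is *of separated type* if it is birational to an irreducible component of a curve
$$f(x)=h(y),\tag{0.1}$$
where $f,h$ are nonconstant rational functions. Zieve [Zi] asked whether every curve has an equation of this form. We cite the question from memory and know of no published answer. The difficulty is that the degrees of $f$ and $h$ are unrestricted, and that (0.1) may be very singular and reducible.

Most work on (0.1), going back to Ritt [R], concerns components of genus 0 or 1; see [F] for the problems caused by reducibility. In arbitrary genus, Pakovich [P1] bounded $\deg h$ in terms of $\deg f$ and the genus when (0.1) is irreducible and the Galois closure of $f$ has genus at least 2. He treated components in [P2]. Dèbes, König, Legrand and Neftin [DKLN] showed that, for a finite group $G$ not contained in $\mathrm{PGL}_2(\mathbb C)$, the $G$-covers of $\mathbb P^1$ are not all pullbacks of covers with a bounded number of branch points. These results constrain a given $f$ or a given monodromy group, whereas here both are free to vary.

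We answer the question in every genus.

**Theorem 0.1.** *Let $C$ be a curve of genus $g\ge2$ and gonality $\gamma$.*

*(i) If $\gamma\le4$, and in particular if $g\le6$, then $C$ is birational to an irreducible curve (0.1).*

*(ii) If $\gamma\ge5$ and $C$ is of separated type, then either $C$ has a map of degree at least 2 onto a curve of positive genus, or $C$ has a nonconstant map to $\mathbb P^1$ with at most*
$$\min\left(2g+5,\ 20+\frac{18g}{\gamma}\right)\tag{0.2}$$
*branch points.*

*(iii) For $g\ge7$, the locus of curves of separated type in $M_g$ is the union of the $(2g+3)$-dimensional locus $\{\gamma\le4\}$ and a set contained in countably many subvarieties of dimension at most $2g+2$. In particular, a very general curve of genus $g\ge7$ is not of separated type.*

**Remark 0.2.** Let $C$ be very general of genus at least 7, and let $t$ be a nonconstant function on $C$. The theorem implies that $\mathbb C(C)/\mathbb C(t)$ has exactly one maximal proper intermediate field, since two such fields would be rational and would generate $\mathbb C(C)$.

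The second term of (0.2) also applies to families much smaller than $M_g$. A very general plane curve of degree $d\ge6$ has simple Jacobian, gonality $d-1$, and $\binom{d+2}2-9$ moduli, while (0.2) allows at most $9d-1$. So it is not of separated type when $d\ge16$.

**Remark 0.3.** Part (ii) says nothing about curves over $\overline{\mathbb Q}$, which have maps with three branch points by Belyi's theorem. If $f,h$ are required to be polynomials, the negative answer for $g\ge7$ still holds, but we do not decide the cases $3\le g\le6$.

The proof is a count of branch points, like Zariski's proof [Za] that a general curve of genus at least 7 has no solvable map to $\mathbb P^1$. To make the count independent of $\deg f$ and $\deg h$, we attach an edge-transitive graph to $C$ and express the ramification of $x$ and $y$ as a sum of sizes of cuts in this graph. A connectivity estimate then settles every case except the one in which (0.1) is irreducible. There we sharpen Pakovich's orbifold inequality by keeping track of the critical values of $h$ that are not critical values of $f$. The classification of finite simple groups is not used.

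In §1 we fix notation and deduce (iii) from (i) and (ii). Part (i) is proved in §2. The graph is studied in §3, and §4 reduces (ii) to two cases. These are treated in §5 and in §§6–7.

## 1. The formal setting

For a permutation $\sigma$ of $l$ letters, let $\operatorname{ind}\sigma$ be $l$ minus the number of cycles. If $\sigma$ has order $e$ and moves $\mu$ letters, then
$$\mu/2\le\operatorname{ind}\sigma\le l(1-1/e).\tag{1.1}$$
For a connected cover of $\mathbb P^1$ of degree $l$ and genus $g$, with local monodromies $\sigma_z$, the Riemann–Hurwitz formula reads
$$\sum_z\operatorname{ind}\sigma_z=2g-2+2l.\tag{1.2}$$
We use two classical facts (see [AC]). Every curve has $\gamma\le[(g+3)/2]$, so $\gamma\ge5$ forces $g\ge7$. For $g\ge7$, the locus $\{\gamma\le4\}\subset M_g$ is closed of dimension $2g+3$.

**Lemma 1.1.** *Let $g\ge2$ and $s\ge3$.*

*(i) The curves having a map to $\mathbb P^1$ with at most $s$ branch points lie in countably many subvarieties of $M_g$ of dimension at most $s-3$.*

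*(ii) The curves having a map of degree at least 2 onto a curve of positive genus lie in countably many subvarieties of dimension at most $2g-2$.*

*Proof.* A cover of given degree is determined, up to finitely many choices, by the target with its branch points marked. This gives (i). A cover of degree $n\ge2$ of a curve of genus $q\ge1$ has $b\le 2g-2-n(2q-2)$ branch points, with $b>0$ if $q=1$. Such covers depend on at most $3q-3+b\le2g-2$ moduli. ∎

Since $2g+3<3g-3$ for $g\ge7$, part (iii) of the theorem follows from parts (i) and (ii).

## 2. Curves of small gonality

Part (i) comes from the classical Tschirnhaus reduction and Tsen's theorem.

**Lemma 2.1.** *Let $y:C\to\mathbb P^1$ have degree $l\in\{2,3,4\}$. Then there is a function $x$ with $\mathbb C(C)=\mathbb C(x,y)$ such that*
$$x^l=h(y)\qquad\text{or}\qquad \frac{x^l}{x+1}=h(y)$$
*for a nonconstant rational function $h$. This equation defines an irreducible curve.*

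*Proof.* We first find a generator $\xi$ of $\mathbb C(C)$ over $F=\mathbb C(y)$ with minimal polynomial
$$\xi^l+p\xi+q.$$
For $l\le3$, take any generator of trace zero.

For $l=4$, the equations $\operatorname{Tr}\xi=\operatorname{Tr}\xi^2=0$ define a conic over $F$. Over $\overline F$ it becomes the smooth conic $\sum u_i=\sum u_i^2=0$ in $\mathbb P^3$. By Tsen's theorem it has an $F$-point, so its $F$-points are Zariski dense. The generators are the elements whose four conjugates $u_i$ are distinct. This open condition holds at the point $(1,i,-1,-i)$ of the conic, and hence at some $F$-point.

We have $q\ne0$. If $p=0$, take $x=\xi$. Otherwise $x=p\xi/q$ satisfies
$$\frac{x^l}{x+1}=-\frac{p^l}{q^{l-1}}\in F.$$
In both cases $h$ is nonconstant because $x$ is. The equation has degree $l=[\mathbb C(C):F]$ in $x$, so it has no other component. ∎

## 3. The incidence graph

Suppose that $\mathbb C(C)=\mathbb C(x,y)$ and that $\mathbb C(x)\cap\mathbb C(y)\ne\mathbb C$. By Lüroth's theorem we may write
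$$\mathbb C(x)\cap\mathbb C(y)=\mathbb C(t),\qquad t=f(x)=h(y).$$
Let $k$ and $l$ be the degrees of $x$ and $y$ as maps $C\to\mathbb P^1$, and put $m=\deg f$.

Let $G$ be the group of the Galois closure of $\mathbb C(C)/\mathbb C(t)$. Let $X$ and $Y$ be the sets of conjugates of $x$ and of $y$, regarded as disjoint. The conjugates of the pair $(x,y)$ are the edges of a bipartite graph on $X\sqcup Y$. It has the following properties.

* $G$ acts faithfully on $X\sqcup Y$ and transitively on the edges.
* $|X|=m$, each $u\in X$ has $k$ neighbours, and each $v\in Y$ has a set $N(v)\subseteq X$ of $l$ neighbours.
* The graph is connected. Indeed, the stabilizers $G_x$ and $G_y$ generate $G$, since their fixed fields meet in $\mathbb C(t)$.

For $z\in\mathbb P^1$, let $\sigma_z\in G$ generate an inertia group over $t=z$, and let $e_z$ be its order. The branch points of $t:C\to\mathbb P^1$ are the $z$ with $\sigma_z\ne1$. We denote their number by $s$.

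Let $\rho_z$ be the sum of the degrees of the ramification divisors of $x$ and of $y$ along $t^{-1}(z)\subset C$. By (1.2),
$$\sum_z\rho_z=4g-4+2k+2l.\tag{3.1}$$
For $\tau\in G$, let $\partial(\tau)$ be the number of edges with exactly one end fixed by $\tau$.

**Lemma 3.1.** *We have*
$$\rho_z=\frac1{e_z}\sum_{i=0}^{e_z-1}\partial(\sigma_z^i).$$

*Proof.* The points of $f^{-1}(z)$ correspond to the cycles of $\sigma_z$ on $X$. The points of $t^{-1}(z)$ correspond to its cycles on the edges. The contribution of $x$ to $\rho_z$ is
$$k\,|f^{-1}(z)|-|t^{-1}(z)|.$$
The number of cycles of a permutation is the average number of fixed points of its powers. So this contribution is the average, over $i$, of the number of edges whose end in $X$ is fixed by $\sigma_z^i$ and whose end in $Y$ is not. Now add the same formula for $y$. ∎

For $S\subseteq X$, set
$$\kappa(S)=\sum_{v\in Y}\min\bigl(|N(v)\cap S|,\ |N(v)\setminus S|\bigr).$$
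Let $S$ be the fixed set of $\tau$ in $X$. A vertex $v\in Y$ contributes $|N(v)\setminus S|$ to $\partial(\tau)$ if it is fixed, and $|N(v)\cap S|$ otherwise. Hence
$$\partial(\tau)\ge\kappa(S).\tag{3.2}$$

The next lemma uses the method of atoms of Mader [M] and Watkins [W]. It gives the lower bound $k$ even when $k$ is the larger of the two valencies.

**Lemma 3.2.** *If $\emptyset\ne S\subsetneq X$, then $\kappa(S)\ge k$.*

*Proof.* The function $\kappa$ is $G$-invariant and unchanged by taking complements. Since $j\mapsto\min(j,l-j)$ is concave,
$$\kappa(S\cap S')+\kappa(S\cup S')\le\kappa(S)+\kappa(S').\tag{3.3}$$
Among the nonempty proper subsets minimizing $\kappa$, choose $S$ of least size. Then $|S|\le m/2$.

Suppose a translate $S'$ of $S$ meets $S$. Then $S\cap S'$ and $S\cup S'$ are both nonempty and proper. By (3.3) both minimize $\kappa$, so $S'=S$. Thus the translates of $S$ partition $X$.

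The stabilizer of $v\in Y$ is transitive on $N(v)$. So the translates that meet $N(v)$ all meet it in the same number of points. If $N(v)$ lay in a single translate, the same would hold for every $v$, and the graph would be disconnected. Therefore $|N(v)\cap S|\le l/2$ for all $v$, and
$$\kappa(S)=\sum_v|N(v)\cap S|=k|S|\ge k.\qquad∎$$

## 4. Reduction

From now on, $C$ is of separated type, $\gamma\ge5$, and $C$ has no map of degree at least 2 onto a curve of positive genus. In particular $g\ge7$.

Every proper subfield of $\mathbb C(C)$ strictly containing $\mathbb C$ is then rational. Enlarge $\mathbb C(x)$ and $\mathbb C(y)$ to maximal proper subfields. The enlarged fields still generate $\mathbb C(C)$ and still share a nonconstant function. So we may assume in §3 that $\mathbb C(x)$ and $\mathbb C(y)$ are maximal. Equivalently, the stabilizer of each vertex acts primitively on its neighbours. After exchanging $x$ and $y$ if necessary,
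$$5\le\gamma\le l\le k.$$
We will show that one of the two maps $t,y$ has at most
$$\min\left(2g+5,\ 20+\frac{18g}{l}\right)\tag{4.1}$$
branch points. This implies part (ii) of the theorem.

**Alternative 4.1.** *Either $G$ acts faithfully on $X$, or the graph is complete bipartite.*

*Proof.* Consider the equivalence relation $N(v)=N(v')$ on the neighbours of $x$. It is $G_x$-invariant, so by primitivity it is either equality or has a single class. By transitivity, the same case occurs at every vertex of $X$.

If there is a single class, connectedness shows that all the sets $N(v)$ coincide. They then equal $X$.

In the other case $N(v)=N(v')$ implies $v=v'$, because such $v,v'$ have a common neighbour. An element acting trivially on $X$ therefore acts trivially on $Y$, and is the identity. ∎

## 5. The faithful case

**Lemma 5.1.** *If $G$ acts faithfully on $X$, then*
$$s<12+\frac{8(g-1)}{\max(k,6)}.$$

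*Proof.* Let $\mu(\tau)$ be the number of points of $X$ moved by $\tau$. Let $\iota_z$ be the index of $\sigma_z$ on $X$. Then
$$\iota_z=\frac1{e_z}\sum_{i=0}^{e_z-1}\mu(\sigma_z^i),\qquad \sum_z\iota_z=2m-2.$$
If $\tau\ne1$, its fixed set in $X$ is a proper subset. By (3.2) and Lemma 3.2,
$$\mu(\tau)=m\qquad\text{or}\qquad\partial(\tau)\ge k.\tag{5.1}$$
Averaging over the powers of $\sigma_z$ and using Lemma 3.1 gives
$$\frac{\rho_z}{k}+\frac{\iota_z}{m}\ge1-\frac1{e_z}.\tag{5.2}$$

Put $k'=\max(k,6)$. We claim that at every branch point
$$\frac{\rho_z}{k'}+\frac{\iota_z}{m}\ge\frac12.\tag{5.3}$$
For $k\ge6$ this follows from (5.2). If $k=5$ and $e_z\ge3$, the left side is at least $\frac56\cdot\frac23>\frac12$. If $k=5$ and $e_z=2$, then (5.1) gives $\iota_z=m/2$ or $\rho_z\ge5/2$. In the latter case $\rho_z\ge3$, since $\rho_z$ is an integer. This proves (5.3).

Summing (5.3) and using (3.1), we obtain
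$$\frac s2\le\frac{4g-4+2k+2l}{k'}+\frac{2m-2}{m}<\frac{4(g-1)}{k'}+6.\qquad∎$$

For $g\ge7$ we have $12+\frac43(g-1)\le2g+6$. So in this case $s$ is at most (4.1).

## 6. The irreducible case

For the rest of the paper the graph is complete bipartite. Thus (0.1) is irreducible, with
$$\deg f=l,\qquad\deg h=k.$$
The cover $y$ is the normalized pullback of $f$ by $h$, and $x$ is the normalized pullback of $h$ by $f$. The monodromy group of $f$ is primitive, because $G_y$ already acts primitively on $X$.

Let $z_1,\dots,z_r$ be the critical values of $f$. Let $\sigma_1,\dots,\sigma_r\in\operatorname{Sym}(X)$ be the corresponding local monodromies, of orders $e_1,\dots,e_r$. Set
$$\delta=\sum_{j=1}^r\left(1-\frac1{e_j}\right)-2.$$
Let $B$ be the number of critical values of $h$ other than the $z_j$. Then
$$s=r+B,\qquad r\le2\delta+4.\tag{6.1}$$

Write $b_\beta$ for the local degree of $h$ at $\beta$. If $h(\beta)=z_j$, the local monodromy of $y$ at $\beta$ is conjugate to $\sigma_j^{b_\beta}$. Elsewhere $y$ is unbranched. Hence
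$$\sum_j\sum_{h(\beta)=z_j}\operatorname{ind}\bigl(\sigma_j^{b_\beta}\bigr)=2g-2+2l.\tag{6.2}$$

**Lemma 6.1.** *If $\delta<0$, the number of branch points of $y$ is at most (4.1).*

*Proof.* The Galois closure of $f$ has genus 0, so the monodromy group of $f$ is a finite subgroup of $\mathrm{PGL}_2(\mathbb C)$. It is primitive of degree $l\ge5$. It is therefore cyclic or dihedral of prime degree, or it is $A_5$ in degree 5, 6 or 10.

In each of these actions a nontrivial element fixes at most two points. By (1.1) its index is at least $\max(2,(l-2)/2)$. By (6.2), the number of branch points of $y$ is at most
$$4+\frac{2g+2}{\max(2,(l-2)/2)}\le\min\left(g+5,\ 4+\frac{10g}l\right).\qquad∎$$

We may now assume $\delta\ge0$, and we will bound $s$. Riemann–Hurwitz for $h$ gives
$$2k-2\ge B+\sum_j\bigl(k-|h^{-1}(z_j)|\bigr).$$
The $b_\beta$ in each fibre sum to $k$. So for any positive numbers $\epsilon_1,\dots,\epsilon_r$, this inequality can be rewritten as
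$$B+2+k\Bigl(\sum_j\bigl(1-\tfrac1{\epsilon_j}\bigr)-2\Bigr)\le\sum_j\sum_{h(\beta)=z_j}\Bigl(1-\frac{b_\beta}{\epsilon_j}\Bigr).\tag{6.3}$$
For $\epsilon_j=e_j$ this is a form of the orbifold inequality of [P1], with the term $B$ retained.

**Lemma 6.2.** *We have*
$$lB\le2g-2+2k,\tag{6.4}$$
$$B+k\delta\le g+l-3.\tag{6.5}$$

*Proof.* Each of the $B$ values has $l$ preimages under $f$, and all of these are branch points of $x$. This gives (6.4).

Next, for every $b\ge1$,
$$\operatorname{ind}(\sigma_j^b)\ge2(1-b/e_j).$$
This is clear if the index is at least 2. If the index is 1, then $\sigma_j^b$ is a transposition, so $e_j$ divides $2b$. If it is 0, then $e_j$ divides $b$. Combining this inequality with (6.2), and with (6.3) for $\epsilon_j=e_j$, gives (6.5). ∎

**Lemma 6.3.** *Suppose $\delta\ge0$. If $l\le11$ or $\delta\ge1/8$, then $s$ is at most (4.1).*

*Proof.* By (6.1) and (6.5),
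$$s\le g+l+1-(k-2)\delta\le g+l+1.$$
If $l\le11$, this gives $s\le g+12$, which is at most (4.1) because $g\ge7$. So assume $l\ge12$.

Suppose $\delta\ge1/2$. Then (6.5) gives $k\le2(g+l)$ and $\delta\le1+g/l$. By (6.4) and (6.1),
$$B\le4+\frac{6g}l,\qquad r\le6+\frac{2g}l.$$
Thus $s\le10+8g/l$, which is at most (4.1).

Suppose $1/8\le\delta<1/2$. Then $r\le4$, and (6.5) gives $k\le8(g+l-3-B)$. Substituting in (6.4),
$$(l+16)B\le18g+16l-50.$$
Hence $B<16+18g/l$. Since $2g+2\ge16$, the right side is also less than $(2g+2)(l+16)$, so $B\le2g+1$. As $s\le B+4$, the lemma follows. ∎

## 7. The case $0\le\delta<1/8$

It remains to treat $l\ge12$ and $0\le\delta<1/8$. Order the $e_j$ increasingly. The table lists all the possibilities, each with an auxiliary tuple $(\epsilon_j)$.

| $(e_j)$ | $(\epsilon_j)$ |
|---|---|
| $(2,2,2,2)$ | $(2,2,2,2)$ |
| $(2,3,n)$, $6\le n\le23$ | $(2,3,6)$ |
| $(2,4,n)$, $4\le n\le7$ | $(2,4,4)$ |
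| $(2,5,5)$ | $(2,4,4)$ |
| $(3,3,3)$, $(3,3,4)$ | $(3,3,3)$ |

In every row,
$$\epsilon_j\le e_j,\qquad\sum_j(1-1/\epsilon_j)=2.$$

The next lemma uses pullback along a spherical Galois cover. This is a standard device for excluding ramification types; compare the translation method in [NZ].

**Lemma 7.1.** *For every $j$ and every $b\ge1$,*
$$\operatorname{ind}(\sigma_j^b)\ge\frac{l-1}3\left(1-\frac b{\epsilon_j}\right).$$

*Proof.* We may assume $b<\epsilon_j$. Then $\sigma_j^b\ne1$.

First let $b$ be prime to $e_j$, so that $\sigma_j^b$ and $\sigma_j$ have the same index. Apply (1.2) to $f$, and apply (1.1) to the $\sigma_i$ with $i\ne j$. Since $\delta<1/8$ and $l\ge12$, we get
$$\operatorname{ind}\sigma_j\ge l\left(1-\frac1{e_j}-\delta\right)-2\ge l\left(1-\frac1{e_j}-\frac7{24}\right)\ge\frac{5l}{12}\left(1-\frac1{e_j}\right).$$
This suffices, because $1/e_j\le b/\epsilon_j$.

Now suppose $b$ is not prime to $e_j$. Then $r=3$, and replacing $e_j$ by $b$ produces, up to order, one of the triples
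$$(2,3,b),\ 2\le b\le5;\qquad(2,4,b),\ 2\le b\le3;\qquad(3,3,2);\qquad(2,2,n),\ n\le7.\tag{7.1}$$
In the last two cases $b=2$, and $\epsilon_j$ is 3 and 4 respectively.

Let $\chi>0$ be the sum of the reciprocals of the new triple, minus 1. There is a Galois cover $\pi:\mathbb P^1\to\mathbb P^1$ of degree $2/\chi$ with these ramification indices over $z_1,z_2,z_3$. It corresponds to the normal subgroup of $\pi_1(\mathbb P^1\setminus\{z_1,z_2,z_3\})$ generated by the corresponding powers of the three standard loops.

The image of this subgroup in the monodromy group of $f$ is the normal closure of $\sigma_j^b$. A nontrivial normal subgroup of a primitive group is transitive, so the normalized pullback of $f$ by $\pi$ is connected.

This pullback has degree $l$. It is branched only at the $2/(b\chi)$ points of $\pi^{-1}(z_j)$, with local monodromy conjugate to $\sigma_j^b$ at each. Its genus is nonnegative, so (1.2) gives
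$$\operatorname{ind}(\sigma_j^b)\ge(l-1)\,b\chi.$$
For the first three types in (7.1), $b\chi=1-b/\epsilon_j$. For the last, $b\chi=2/n\ge2/7$, while $1-b/\epsilon_j=1/2$. The lemma follows in every case. ∎

**Lemma 7.2.** *If $l\ge12$ and $0\le\delta<1/8$, then $s$ is at most (4.1).*

*Proof.* Apply (6.3) with the $\epsilon_j$ of the table, so that the coefficient of $k$ vanishes. By Lemma 7.1 and (6.2),
$$B+2\le\frac3{l-1}(2g-2+2l)=6+\frac{6g}{l-1}.$$
Since $r\le4$, we get $s\le8+6g/(l-1)$, which is at most (4.1). ∎

Lemmas 5.1, 6.1, 6.3 and 7.2 cover both cases of Alternative 4.1. This completes the proof of Theorem 0.1.
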